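\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Hg}{\mathrm{H}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}

\title[Extremes of weighted random complexes]{Extremes of randomly weighted
$d$-complexes: A short proof of the Poisson limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skraba, Thoppe and Yogeshwaran proved that the extremal nearest face
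distances, death times and minimal spanning acycle weights of a randomly
weighted $d$-complex converge to the same Poisson process, even if the weights
are slightly perturbed. We give a short proof, for every dimension and every
coefficient field. The difficult step has been to show that, in the critical
window, all cohomology comes from isolated faces. We obtain this from a
deterministic branching bound, borrowed from coding theory, and a random
thinning of the complex. The first moment calculation becomes one geometric
series.
\end{abstract}

\section{Introduction}

This note concerns the largest weights in a random minimal spanning acycle.
Its deterministic part expresses these weights through Betti numbers. Its
probabilistic part shows that these Betti numbers only count isolated faces.
Together they give a short proof of the point process limit theorem of Skraba,
Thoppe and Yogeshwaran \cite{STY}.

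The picture is familiar for graphs. Give the edges of a complete graph
independent weights and insert them in increasing order. The edges which join
two components form the minimal spanning tree. By the work of Erd\H{o}s and
R\'enyi \cite{ER}, shortly before the graph becomes connected it has one large
component and a few isolated vertices. Hence the heaviest edges of the tree
are the lightest edges at those vertices. In higher dimensions, cocycles take
the place of components. They are much harder to count, and this is where
earlier proofs spend their effort.

\medskip
\noindent\textbf{Key Contributions}:
\begin{enumerate}
\item We give a new proof that the Betti number of the random $d$-complex
equals its number of isolated faces in the critical window. It needs no
enumeration of hypergraphs, no control of degrees and no spectral estimate.
(Section~\ref{sec:death}.)
\item We pass from uniform weights to perturbed weights by monotonicity, with
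no need for a stability theorem or a metric on point measures.
(Section~\ref{sec:perturbed}.)
\end{enumerate}

\paragraph{\sc Organisation of Paper:}
The remainder of the introduction states the results and compares the proof
with earlier ones. Section~\ref{sec:prelim} fixes notation and quotes two
textbook facts on convergence in distribution. Section~\ref{sec:msa} is the
deterministic part and Section~\ref{sec:random} the probabilistic part. The
Appendix, which the main proof does not use, derives the stability theorem of
\cite{STY} from Section~\ref{sec:msa}.

\subsection{Minimal spanning acycles and persistence diagrams}

Fix an integer $d\ge1$ and a field $\bF$. All Betti numbers are reduced and
taken over $\bF$. For a finite simplicial complex $\K$, write $\F^j=\F^j(\K)$
for its set of $j$-faces and $\K^j$ for its $j$-skeleton. Let $w:\K\to\bR$ be
a weight function which is monotone under inclusion. The following notion goes
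back to Kalai \cite{Kalai}.

\begin{definition}
A set $S\subseteq\F^d$ is a \emph{spanning acycle} if
$\beta_{d-1}(\K^{d-1}\cup S)=\beta_d(\K^{d-1}\cup S)=0$. It is \emph{minimal}
if no spanning acycle has smaller total weight.
\end{definition}

List the $d$-faces by increasing weight, breaking ties arbitrarily. A face is
\emph{negative} if its boundary is not in the span of the boundaries of the
earlier ones, and \emph{positive} otherwise. Thus a negative face lowers
$\beta_{d-1}$ when it is inserted, and a positive face raises $\beta_d$. The
weights of the negative faces are the \emph{death times} in the persistence
diagram of $\Hg_{d-1}$, and those of the positive faces are the \emph{birth
times} in that of $\Hg_d$. As in \cite{STY}, points on the diagonal are kept.
All collections of weights are multisets.

\begin{theorem}[{\cite[Theorem 1.3]{STY}}]\label{thm:msa}
Suppose that $\beta_{d-1}(\K)=0$, and let $M$ be a minimal spanning acycle.
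Then the weights of $M$ are the death times in $\Hg_{d-1}$, and the weights of
$\F^d\setminus M$ are the birth times in $\Hg_d$.
\end{theorem}

\subsection{Weighted random complexes}

Let $\K_n^d$ be the complete $d$-skeleton on $n$ vertices. Give its faces of
dimension less than $d$ weight $0$, and give each $d$-face the weight
\[
\phi'(\sigma)=\phi(\sigma)+\epsilon_n(\sigma).
\]
Here the $\phi(\sigma)$ are i.i.d.\ with distribution function $\sF$. The
perturbations $\epsilon_n(\sigma)$ may depend on each other and on $\phi$ in
any way that leaves $\phi'$ monotone. Put
$\|\epsilon_n\|_\infty=\max_\sigma|\epsilon_n(\sigma)|$. Applying the map
\[
t\longmapsto n\sF(t)-d\log n+\log(d!)
\]
to three collections of weights gives three point processes on $\bR$:
\begin{enumerate}
\item $\sP^{C'}$, from the nearest face distances
$\min\{\phi'(\sigma):\tau\subset\sigma\in\F^d\}$, $\tau\in\F^{d-1}$;
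\item $\sP^{D'}$, from the death times in $\Hg_{d-1}$;
\item $\sP^{M'}$, from the weights of a minimal spanning acycle.
\end{enumerate}
Our aim is the following theorem.

\begin{theorem}[{\cite[Theorem 1.7]{STY}}]\label{thm:main}
Let $\sF$ be Lipschitz continuous and let $n\|\epsilon_n\|_\infty\to0$ in
probability. Then each of $\sP^{C'}$, $\sP^{D'}$ and $\sP^{M'}$ converges in
distribution, in the vague topology, to the Poisson process on $\bR$ with
intensity $e^{-x}\,dx$.
\end{theorem}

Behind it lies a statement about the random $d$-complex $Y_{n,d}(p)$, which
consists of $\K_n^{d-1}$ and of each $d$-face independently with probability
$p$. A $(d-1)$-face is \emph{isolated} in a complex $Y$ if no $d$-face of $Y$
contains it. Let $N(Y)$ be the number of such faces. We write w.h.p.\ for
``with probability tending to $1$ as $n\to\infty$''.

\begin{prop}\label{prop:key}
If $np=d\log n+O(1)$ and $Y=Y_{n,d}(p)$, then $\beta_{d-1}(Y)=N(Y)$ w.h.p.
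\end{prop}

This proposition is known, and it carries the difficulty of
Theorem~\ref{thm:main}. Linial and Meshulam \cite{LM} and Meshulam and Wallach
\cite{MW} found the threshold $d\log n/n$ by counting cochains with a small
coboundary; in \cite{MW} the count rests on a partial domination lemma for
hypergraphs. Kahle and Pittel \cite{KP} reached the critical window over
$\bF_2$ by a count based on degree sequences, and for $d\ge2$ the proof in
\cite{STY} quotes their estimates. Hoffman, Kahle and Paquette \cite{HKP}
treated characteristic zero through spectral gaps of links. Newman and
Paquette \cite{NP} extended the count of \cite{MW} to integer coefficients.
Closest to our argument is that of Cooley, Del Giudice, Kang and Spr\"ussel
\cite{CDKS}. Working in a related model, they bound the number of large
cocycles by analysing a breadth-first search of their supports in the random
complex.

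We also search for the support, but at each step we look at just one $d$-face,
the first on which the cocycle condition fails. The search then branches a
bounded number of ways in \emph{every} complex, however large its degrees, so
there is nothing random to analyse in it. This rule is due to Dumer, Kovalev
and Pryadko \cite{DKP}, who used it to count irreducible undetectable errors of
quantum codes. The new step is to combine it with thinning. A cocycle of size
$k$ is found using fewer than $k$ faces, so with probability at least $4^{-k}$
it is still found after three quarters of the faces have been hidden. The
hidden faces are then available to destroy it. Exposing a random structure in
two rounds is of course a standard device. From \cite{LM,MW} we keep the choice
of a smallest cocycle and the expansion inequality for the simplex, whose short
proof we include.

\section{Preliminaries}\label{sec:prelim}

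\subsection{Topological notions}

For $A\subseteq\F^d$, let $r(A)$ be the dimension of the span of
$\{\partial\sigma:\sigma\in A\}$. The $(d-1)$-cycles of $\K_n^d$ are all
boundaries and form a space of dimension $\binom{n-1}{d}$. Hence, for
$\K_n^{d-1}\subseteq Y\subseteq\K_n^d$,
\begin{equation}\label{eq:betti}
\beta_{d-1}(Y)=\binom{n-1}{d}-r(\F^d(Y)).
\end{equation}

By a \emph{cochain} we mean an alternating $\bF$-valued function $f$ on the
ordered $(d-1)$-faces of $\K_n^d$. Its coboundary,
\[
\delta f(v_0,\dots,v_d)=\sum_{i=0}^d(-1)^i f(v_0,\dots,\hat v_i,\dots,v_d),
\]
is defined on all $d$-faces of $\K_n^d$. We write $|f|$ and $|\delta f|$ for
the numbers of unordered faces in the supports, and call $|f|$ the \emph{size}
of $f$. Let $B$ be the space of cochains $\delta h$, where $h$ is defined in
the same way on $(d-2)$-faces; for $d=1$, these are the constants. We have
$\delta f=0$ for $f\in B$. A cochain $f$ is a \emph{cocycle of $Y$} if
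$\delta f$ vanishes on $\F^d(Y)$. These cocycles form a space $Z(Y)\supseteq
B$, and $\beta_{d-1}(Y)=\dim Z(Y)/B$.

The $d+1$ faces of dimension $d-1$ in a $d$-face are its \emph{facets}. We
shall use twice that
\begin{equation}\label{eq:cofaces}
\text{a $(d-1)$-face lies in $n-d$ faces of $\F^d(\K_n^d)$, and two distinct
ones share at most one.}
\end{equation}

\subsection{Probabilistic notions}

All intervals below have the form $(a,b]$ with $a,b\in\bR$. Put
$\mu(I)=\int_Ie^{-x}\,dx$ and $(X)_\ell=X(X-1)\cdots(X-\ell+1)$. We quote two
facts.
\begin{itemize}
\item[(P1)] If random variables $X_{n,1},\dots,X_{n,m}$ with values in
$\{0,1,\dots\}$ satisfy
$\Exp\prod_j(X_{n,j})_{\ell_j}\to\prod_j\lambda_j^{\ell_j}$ for all integers
$\ell_j\ge0$, then they converge jointly in distribution to independent Poisson
variables with means $\lambda_j$ \cite[Theorem 6.10]{JLR}.
\item[(P2)] Point processes on $\bR$ converge in distribution, in the vague
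topology, to the Poisson process with intensity measure $\mu$ if their counts
in any disjoint intervals $I_1,\dots,I_m$ converge jointly to independent
Poisson variables with means $\mu(I_j)$ \cite[Theorem 4.11]{Kal}.
\end{itemize}

\section{Minimal spanning acycles}\label{sec:msa}

Put $A_t=\{\sigma\in\F^d:w(\sigma)\le t\}$, and let $D_1\le D_2\le\cdots$ be
the death times. The boundaries of the negative faces in $A_t$ are a basis for
the span of all boundaries of faces in $A_t$. Therefore
\begin{equation}\label{eq:count}
|\{i:D_i\le t\}|=r(A_t).
\end{equation}
Theorem~\ref{thm:msa} now follows from the classical argument for greedy bases
\cite{Gale}.

\begin{proof}[Proof of Theorem~\ref{thm:msa}]
A set of $d$-faces is a spanning acycle exactly when its boundaries are a basis
of the $(d-1)$-cycles. As $\beta_{d-1}(\K)=0$, the negative faces form one.
Any spanning acycle $M$ has the same number of faces and satisfies
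$|M\cap A_t|\le r(A_t)$ for all $t$. By \eqref{eq:count}, its $i$th smallest
weight is at least $D_i$. If $M$ is minimal, equality must hold for every $i$.
The remaining weights are then the birth times.
\end{proof}

\section{Weighted random complexes}\label{sec:random}

\subsection{Uniform weights}

Let $U(\sigma)$, $\sigma\in\F^d(\K_n^d)$, be i.i.d.\ uniform on $[0,1]$. For
$x\in\bR$ put
\[
p_n(x)=\frac{d\log n-\log(d!)+x}{n},\qquad
Y(x)=\K_n^{d-1}\cup\{\sigma:U(\sigma)\le p_n(x)\}.
\]
For large $n$, the complex $Y(x)$ is distributed as $Y_{n,d}(p_n(x))$.

\subsubsection{Extremal nearest face distances}

Let $\sP^C$ be the point process formed by
\[
\bar C(\tau)=n\min_{\tau\subset\sigma\in\F^d}U(\sigma)-d\log n+\log(d!),
\qquad\tau\in\F^{d-1}.
\]
Note that $\sP^C(x,\infty)=N(Y(x))$. The next lemma is the usual moment
calculation, as in \cite{STY}.

\begin{lemma}\label{lem:poisson}
We have $\Exp N(Y(x))\to e^{-x}$. For disjoint intervals $I_1,\dots,I_m$, the
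counts $\sP^C(I_j)$ converge jointly to independent Poisson variables with
means $\mu(I_j)$.
\end{lemma}

\begin{proof}
Fix $x_1,\dots,x_\ell$. By \eqref{eq:cofaces}, uniformly over distinct
$(d-1)$-faces $\tau_1,\dots,\tau_\ell$,
\[
\Pr\{\bar C(\tau_i)>x_i\text{ for all }i\}
=\prod_{i=1}^\ell(1-p_n(x_i))^{n-O(1)}
=\binom nd^{-\ell}\Bigl(\prod_{i=1}^\ell e^{-x_i}+o(1)\Bigr).
\]
The case $\ell=1$ gives the first claim. Taking differences in each $x_i$, the
probability that $\bar C(\tau_i)\in J_i$ for all $i$ is
$\binom nd^{-\ell}(\prod_i\mu(J_i)+o(1))$, for any fixed intervals $J_i$.
Choose $\ell_j$ of the $J_i$ equal to $I_j$, and sum over the
$(1+o(1))\binom nd^\ell$ tuples of distinct faces. This gives
$\Exp\prod_j(\sP^C(I_j))_{\ell_j}\to\prod_j\mu(I_j)^{\ell_j}$, and (P1)
applies.
\end{proof}

\subsubsection{Extremal death times}\label{sec:death}

By \eqref{eq:betti} and \eqref{eq:count}, death times are counted by Betti
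numbers, so our task is Proposition~\ref{prop:key}. We need two deterministic
lemmas. Call a cochain $f$ \emph{minimal} if it has the least size in $f+B$.
This property does not depend on any complex $Y$.

\begin{lemma}\label{lem:expansion}
Let $f$ be a cochain of size $k$.
\begin{enumerate}
\item[(a)] $|\delta f|\ge k(n-d-k+1)$.
\item[(b)] \textup{(\cite{LM,MW})} If $f$ is minimal, then
$|\delta f|\ge kn/(d+1)$.
\item[(c)] If $f$ is minimal, $k\ge2$ and $n\ge n_0(d)$, then
$\frac34|\delta f|\ge n+kn/(4d+4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:cofaces}, each face in the support of $f$ lies in at least
$n-d-(k-1)$ faces $\sigma\in\F^d(\K_n^d)$ with no other facet in the support.
On each of these, $\delta f(\sigma)\ne0$.

(b) For a vertex $v$ and a $(d-2)$-face $\rho$, put $f_v(\rho)=f(v,\rho)$ if
$v\notin\rho$, and $f_v(\rho)=0$ otherwise. Then $(f-\delta f_v)(\tau)$ equals
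$\delta f(v,\tau)$ if $v\notin\tau$, and $0$ otherwise. Since
$|f-\delta f_v|\ge k$, the vertex $v$ lies in at least $k$ faces of the support
of $\delta f$. Sum over $v$.

(c) For $k\ge2d+2$ this follows from (b). For $2\le k\le2d+1$, the left side is
at least $\frac32(n-3d)$ by (a), while the right side is at most
$\frac32n-n/(4d+4)$.
\end{proof}

We next describe the search. Suppose that $\bF$ is finite, with $q$ elements,
and fix a linear order on $\F^d(\K_n^d)$. For
$\K_n^{d-1}\subseteq Y\subseteq\K_n^d$, define lists $\G_k(Y)$ of cochains of
size $k$ as follows.
\begin{itemize}
\item $\G_1(Y)$ consists of all cochains of size $1$.
\item For each $g\in\G_k(Y)$ which is not a cocycle of $Y$, let $\sigma_Y(g)$
be the first $d$-face of $Y$ on which $\delta g\ne0$. Put in $\G_{k+1}(Y)$
every cochain obtained from $g$ by changing its value on one facet of
$\sigma_Y(g)$ from zero to nonzero.
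\end{itemize}
Call a cocycle of $Y$ \emph{irreducible} if no restriction of it to a nonempty
proper subset of its support is a cocycle of $Y$. Restrictions are extended by
zero. Parts (a) and (b) below are the argument of \cite{DKP}.

\begin{lemma}\label{lem:search}
For every such $Y$ and every $k\ge1$, the following hold.
\begin{enumerate}
\item[(a)] $|\G_k(Y)|\le\binom nd(dq)^k$.
\item[(b)] $\G_k(Y)$ contains every irreducible cocycle of $Y$ of size $k$.
\item[(c)] For each $f\in\G_k(Y)$ there is a set $T$ of fewer than $k$ faces in
$\F^d(Y)$ such that $f\in\G_k(\tY)$ whenever
$\K_n^{d-1}\cup T\subseteq\tY\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first list has $(q-1)\binom nd$ members. A cochain $g$ vanishes on at
most $d$ facets of $\sigma_Y(g)$, so it has at most $d(q-1)$ successors.

(b) Let $f$ be such a cocycle. Suppose that a restriction $g$ of $f$ lies in
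$\G_j(Y)$ with $j<k$. Then $g$ is not a cocycle, and on $\sigma_Y(g)$ we have
$\delta g\ne0=\delta f$. So $f\ne0=g$ on some facet of $\sigma_Y(g)$, and a
restriction of $f$ lies in $\G_{j+1}(Y)$. Induct from $j=1$.

(c) Let $T$ consist of the faces $\sigma_Y(g)$ used in $k-1$ steps leading to
$f$. Each is still the first face of $\tY$ on which $\delta g\ne0$, so the same
steps are allowed in $\tY$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The indicator of an isolated face is a cocycle of $Y$. If $N(Y)\le n-d$, these
indicators are independent modulo $B$, because any nontrivial combination $f$
of them has $\delta f\ne0$ by Lemma~\ref{lem:expansion}(a). Since
$\Exp N(Y)=\binom nd(1-p)^{n-d}=O(1)$, we get $\beta_{d-1}(Y)\ge N(Y)$ w.h.p.

For the reverse inequality we may assume that $\bF$ is finite, with $q$
elements. Indeed, the rank in \eqref{eq:betti} is that of an integer matrix. It
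depends only on the characteristic, and it is at least as large over
$\mathbb Q$ as over $\bF_2$.

Let $W\subseteq Z(Y)$ be the span of $B$ and the indicators of isolated faces.
If $\beta_{d-1}(Y)>N(Y)$, then $W\ne Z(Y)$; take $f\in Z(Y)\setminus W$ of
least size. It is minimal, as $B\subseteq W$. It is irreducible, as otherwise
it would be the sum of two smaller cocycles, both in $W$. Its size is at least
$2$, as a cocycle of size $1$ is supported on an isolated face. Let
\[
X_k=\text{the number of minimal cocycles of $Y$ in $\G_k(Y)$}.
\]
By Lemma~\ref{lem:search}(b), it suffices to show that
$\sum_{k\ge2}\Exp X_k\to0$.

Obtain $\tY$ from $Y$ by keeping each $d$-face independently with probability
$1/4$, and let
\[
\widetilde X_k=\text{the number of minimal cocycles of $Y$ in $\G_k(\tY)$}.
\]
We estimate $\Exp\widetilde X_k$ in two ways. First condition on $Y$.
Lemma~\ref{lem:search}(c) gives
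\[
\Exp[\widetilde X_k\mid Y]\ge4^{-k}X_k.
\]
Now condition on $\tY$, which fixes the list $\G_k(\tY)$. Each $d$-face belongs
to $Y$ independently, with probability either $1$ or
$\frac{3p/4}{1-p/4}\ge3p/4$. So a given cochain $f$ is a cocycle of $Y$ with
conditional probability at most $e^{-3p|\delta f|/4}$. For $k\ge2$,
Lemmas~\ref{lem:search}(a) and \ref{lem:expansion}(c) give
\[
\Exp[\widetilde X_k\mid\tY]\le\binom nd(dq)^k\,e^{-np-knp/(4d+4)}.
\]
Combining the two estimates,
\[
\sum_{k\ge2}\Exp X_k\le\binom nd e^{-np}
\sum_{k\ge2}\bigl(4dq\,e^{-np/(4d+4)}\bigr)^k .
\]
The factor $\binom nde^{-np}$ is bounded and the ratio of the series tends to
$0$.
\end{proof}

\subsection{General weights with perturbation}\label{sec:perturbed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\sF$ is continuous, the variables $U(\sigma)=\sF(\phi(\sigma))$ are i.i.d.\
uniform. Define $Y(x)$ and $\sP^C$ from them as above, and put
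\[
Y'(x)=\K_n^{d-1}\cup\{\sigma\in\F^d:\sF(\phi'(\sigma))\le p_n(x)\}.
\]
Fix $x$ and take $n$ large. The condition $\sF(s)\le p_n(x)$ is equivalent to
$s\le t$ for some real $t$. Hence \eqref{eq:betti}, \eqref{eq:count} and
Theorem~\ref{thm:msa} give
\begin{equation}\label{eq:tails}
\sP^{C'}(x,\infty)=N(Y'(x)),\qquad
\sP^{D'}(x,\infty)=\sP^{M'}(x,\infty)=\beta_{d-1}(Y'(x)).
\end{equation}

Let $\eta>0$, and let $L$ be a Lipschitz constant of $\sF$. We have
$Ln\|\epsilon_n\|_\infty\le\eta$ w.h.p., and then
\[
Y(x-\eta)\subseteq Y'(x)\subseteq Y(x+\eta).
\]
Neither $N$ nor $\beta_{d-1}$ increases when $d$-faces are added, and by
Proposition~\ref{prop:key} they agree w.h.p.\ on each of the two outer
complexes. So w.h.p.\ the counts in \eqref{eq:tails}, as well as
$\sP^C(x,\infty)$, lie between $N(Y(x+\eta))$ and $N(Y(x-\eta))$. By
Lemma~\ref{lem:poisson} and Markov's inequality, these two integers differ with
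probability at most $e^{-x}(e^{\eta}-e^{-\eta})+o(1)$. Since $\eta$ is
arbitrary,
\[
\sP^{C'}(x,\infty)=\sP^{D'}(x,\infty)=\sP^{M'}(x,\infty)=\sP^C(x,\infty)
\quad\text{w.h.p.}
\]
Apply this at the endpoints of any finite family of disjoint intervals. The
four processes have the same counts in these intervals w.h.p., and the theorem
follows from Lemma~\ref{lem:poisson} and (P2).
\end{proof}

\appendix
\section{Stability of birth and death times}

The stability theorem of \cite{STY} was not needed above. We record that it
also follows quickly from \eqref{eq:count}. We read $\sum_i|x_i|^p$ as the
number of nonzero $x_i$ when $p=0$, and as $\max_i|x_i|$ when $p=\infty$.

\begin{theorem}[{\cite[Theorem 1.4]{STY}}]
Let $w,w'$ be monotone weights on a finite complex, and let
$p\in\{0\}\cup[1,\infty]$. Their death times $(T_i)$ and $(T_i')$ in
$\Hg_{d-1}$ can be indexed so that
\[
\sum_i|T_i-T_i'|^p\le\sum_{\sigma\in\F^d}|w(\sigma)-w'(\sigma)|^p.
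\]
The same holds for their birth times in $\Hg_d$.
\end{theorem}

\begin{proof}
Put $\rho(A)=r(A)$ for death times and $\rho(A)=|A|-r(A)$ for birth times, and
define $A_t'$ from $w'$. By \eqref{eq:count}, exactly $\rho(A_t)$ of the $T_i$
are at most $t$. Adding a face raises $\rho$ by $0$ or $1$. So, with both lists
in increasing order,
\[
|\{i:T_i\le s,\ T_i'>t\}|=(\rho(A_s)-\rho(A_t'))_+
\le|\{\sigma\in\F^d:w(\sigma)\le s,\ w'(\sigma)>t\}|.
\]
Integrate along $s=t$ if $p=1$, and over $s<t$ against $p(p-1)(t-s)^{p-2}$ if
$1<p<\infty$. This gives
$\sum_i(T_i'-T_i)_+^p\le\sum_\sigma(w'(\sigma)-w(\sigma))_+^p$. Add the same
inequality with $w$ and $w'$ exchanged. For $p=\infty$, take $p$th roots and
pass to the limit.

For $p=0$, change the weights of the $d$-faces one at a time; \eqref{eq:count}
does not require monotone weights. By symmetry, suppose that $w(\sigma)$ rises
from $a$ to $b$. The count at $t$ is unchanged outside $[a,b)$, and on $[a,b)$
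it drops by $\rho(A_t)-\rho(A_t\setminus\{\sigma\})\in\{0,1\}$. This drop
depends only on whether $\partial\sigma$ is in the span of the other boundaries
from $A_t$, so it is monotone in $t$. The total change is thus the indicator of
an interval, which means that at most one of the times moves.
\end{proof}

\end{document}
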